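# The cost of Poisson integrators, with and without the symplectic groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many evaluations of the data are needed to compute, within a tolerance $\tau$, one step of an exactly Poisson integrator. If a local symplectic groupoid is known in arbitrary coordinates, with a primitive of its symplectic form, then $O(\log\log(1/\tau))$ evaluations suffice, and no Darboux coordinates are needed. This covers every non-canonical system with a known symplectic potential. For those systems we prove a matching lower bound, valid for all deterministic algorithms. If only a Poisson tensor of class $C^m$ is known, the cost is of order $\tau^{-1/m}$, the same as for the exact flow.

## Introduction

A Poisson integrator is a numerical method for Hamiltonian systems whose steps are Poisson maps. Cosserat [Co] constructs such methods at any order from a *bi-realisation*, that is, a local symplectic groupoid written in canonical coordinates. His construction requires two things to be explicit: the groupoid, and Darboux coordinates on it.

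The second requirement is already serious for a symplectic form $\omega=d\vartheta$, whose groupoid is simply $M\times M$. Such forms govern guiding centre motion and, more generally, any Lagrangian $\vartheta(x)\dot x-H(x)$. The construction of general geometric integrators for them is listed as open in [Kr], and for Poisson structures in [CMV]. The existing general approaches give something up. In [CMV] the realisation is expanded to a finite order, and the Poisson structure is preserved to that order; see also [CIM]. In [BHL] the symplectic map lives on a space of twice the dimension.

Even in canonical coordinates, the standard symplectic methods for general Hamiltonians are implicit. They are exact only in the limit of an iteration, and Newton's method reaches a tolerance $\tau$ in $O(\log\log(1/\tau))$ steps; see [Ta] for its effect on symplecticity. We therefore ask the following question: *how many evaluations does it take to compute, within $\tau$, one step of an exactly Poisson method?* The answer has three parts.

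1. **Darboux coordinates are unnecessary.** Given the groupoid in any coordinates, with any primitive of its form, there are Hamiltonian Poisson integrators of arbitrary order that cost $O(\log\log(1/\tau))$ (Theorem 2.1). For analytic data there is a simpler explicit scheme, in which each stage *doubles* the order of the geometric error. It conserves energy over exponentially long times with $O(\log(1/h))$ stages, where $h$ is the timestep (Theorem 2.2).
2. **This cost is optimal.** For non-canonical symplectic forms, no algorithm does better than $\log\log(1/\tau)$, whatever computations it performs between evaluations (Theorem 3.2).
3. **The groupoid is essential.** From a $C^m$ Poisson tensor alone, the cost is of order $\tau^{-1/m}$ (Proposition 3.3).

The upper bounds use the iteration of Nash and Moser [Mo]. They rest on the fact that the linearised problem is solved by pointwise linear algebra, as in Gromov's treatment of underdetermined equations [Gr]. The new point is that, with spline smoothing, each level of the iteration needs only a bounded number of evaluations near a given point. The symplectic lower bound shows that evaluations on all these scales are unavoidable. The Poisson lower bound adapts the classical bump function argument for quadrature [TWW].

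The article is organised as follows. Section 1 describes Lagrangian bisections in non-canonical coordinates and the Newton step. Section 2 constructs the integrators. Section 3 proves the lower bounds and states the main result, Theorem 3.4.

Throughout, $(M,\pi)$ is a Poisson structure on an open subset of $\mathbb R^n$, and $X_H=\{H,\cdot\}$. For a symplectic form, $\iota_{X_H}\omega=-dH$. We write $\|\cdot\|_l$ for the largest supremum of a derivative of order at most $l$, and $D$ for the derivative in $x\in M$. We use the following without recalling them:

1. local symplectic groupoids [CDW], with source $\alpha$ and target $\beta$;
2. the inequalities $\|f\|_l\le C\|f\|_0^{1-l/s}\|f\|_s^{l/s}$ and $\|F(f)\|_s\le C(1+\|f\|_s)$ on boxes, the latter for $F$ of class $C^s$ and $f$ with values in a fixed compact set [Mo, Ha].

## 1. Lagrangian bisections without a bi-realisation

### 1.1. Groupoid charts

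**Definition 1.1.** A *groupoid chart* for $(M,\pi)$ consists of a neighbourhood $\mathcal U$ of $M\times\{0\}$ in $M\times\mathbb R^n$, a map $\beta:\mathcal U\to M$, and a one-form $\theta=a(x,p)\,dx+b(x,p)\,dp$ on $\mathcal U$, such that:

1. $\Omega=d\theta$ is symplectic, $a(x,0)=0$ and $\beta(x,0)=x$;
2. for every function $F$ on $M$, the field $X_{\beta^*F}$ is tangent to the fibres of $\alpha(x,p)=x$ and is $\beta$-related to $X_F$.

Every local symplectic groupoid has such a chart, up to the sign of $\Omega$. It suffices to choose coordinates $p$ on the source fibres and a primitive vanishing on the units. Nothing is assumed about the shape of $\Omega$ in these coordinates.

**Example 1.2.** If $\pi$ is the inverse of $d\vartheta$, take $\beta(x,p)=x+p$ and $\theta=\beta^*\vartheta-\alpha^*\vartheta$. One evaluation of the chart amounts to two evaluations of $\vartheta$.

**Example 1.3.** Let $(\beta,\theta)$ be a chart for $\pi$, and let $A$ be a one-form on $M$. Suppose that adding $dA$ to the symplectic forms of the leaves gives a Poisson structure. Then $(\beta,\theta+\beta^*A-\alpha^*A)$ is a chart for it [BR]. This covers magnetic deformations of Lie–Poisson structures, including their singular leaves.

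### 1.2. Exact bisections and Hamiltonian Poisson integrators

Consider pairs $U=(P,S)$ of functions on part of $M$, with values in $\mathbb R^n\times\mathbb R$. Put $\bar P(x)=(x,P(x))$ and $\phi=\beta\circ\bar P$. The *defect* of $U$ is the one-form
$$E(U)=\bar P^*\theta-dS=a(x,P)+b(x,P)\,DP-DS .$$
When it vanishes, the graph of $P$ is an exact Lagrangian submanifold. By Cartan's formula, the linearisation of $E$ at $U$ is
$$E'(U)(v,\sigma)=\mathcal B_Uv+d\big(b(x,P)v-\sigma\big),\qquad \mathcal B_Uv:=\bar P^*\big(\iota_{(0,v)}\Omega\big).\tag{1}$$
The linear map $\mathcal B_U:\mathbb R^n\to(\mathbb R^n)^*$ depends only on $(x,P,DP)$. It is invertible when $P$ and $DP$ vanish, because $M\times\{0\}$ is Lagrangian and transverse to the source fibres. Over a compact part of $M$ we can therefore fix $\delta_0>0$ such that $\mathcal B_U^{-1}$ is bounded whenever $|P|,|DP|\le\delta_0$. We then call $U$ *small*.

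Fix a Hamiltonian $H$ and write $X_{\beta^*H}=(0,Y(x,p))$. Let $U^\flat_h(x)$ be the solution at time $h$ of
$$\dot P=Y(x,P),\qquad \dot S=b(x,P)Y(x,P)-H(\beta(x,P)),\qquad (P,S)|_{h=0}=0 .\tag{2}$$
The corresponding map $\phi$ is the exact flow of $H$. A family $U_h$ *has order $k$* if its $h$-derivatives of order at most $k$ at $h=0$ are those of $U_h^\flat$.

Following [Co], a *Hamiltonian Poisson integrator of order $k$* for $H$ is a family $\phi_h$ that is the flow of a time-dependent Hamiltonian $H_t=H+O(t^k)$. Its steps are Poisson maps and preserve every symplectic leaf, singular or not.

**Lemma 1.4.** *We have $E(U_h^\flat)=0$. If a family $U_h$, of class $C^{k+3}$ in $(x,h)$, has order $k\ge 1$ and satisfies $E(U_h)=0$, then $\phi_h$ is a Hamiltonian Poisson integrator of order $k$, near any compact set and for small $h$.*

*Proof.* For any family put $G_h=b(x,P)\partial_hP-\partial_hS$. By (1),
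$$\partial_hE=\mathcal B_U\partial_hP+dG_h.$$
For $U^\flat$ we have $G_h=H\circ\phi_h$ and $\mathcal B_UY=-d(H\circ\phi_h)$. So $E$ is constant in $h$, and therefore zero.

For the second claim, $\phi_h$ is $C^1$-close to the identity, and we may put $H_h=G_h\circ\phi_h^{-1}$. The vectors $(0,\partial_hP)$ and $X_{\beta^*H_h}\circ\bar P$ are tangent to the source fibres, and $\mathcal B_U$ sends both to $-dG_h$. They are therefore equal. Applying $\beta$ gives $\partial_h\phi_h=X_{H_h}\circ\phi_h$. Finally, $G_h$ and $\phi_h$ have the same $h$-derivatives of order less than $k$ at $0$ as for $U^\flat$. Hence $H_h=H+O(h^k)$. ∎

### 1.3. The Newton step

Equation (1) can be solved without any integration, since $\sigma$ may be chosen to cancel the exact term. For small $U$, define
$$W(U)=\big(w,\ b(x,P)w\big),\qquad w=-\mathcal B_U^{-1}E(U).\tag{3}$$
Then $E(U)+E'(U)W(U)=0$. The value of $W(U)$ at $x$ depends only on the $1$-jet of $U$ at $x$ and on the $1$-jet of $\theta$ at $\bar P(x)$.

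**Lemma 1.5.** *If $U$ and $U+V$ are small and $W=W(U)$, then pointwise*
$$|E(U+V)|\le C\big(|V|^2+|V||DV|+|V-W|+|D(V-W)|\big).$$

*Proof.* We have $E(U+V)=E'(U)(V-W)+R$, where $E'(U)$ is a first order operator with bounded coefficients. For $V=(v,\sigma)$, the remainder is
$$R=\big[a(x,P+v)-a-a_pv\big]+\big[b(x,P+v)-b-b_pv\big]DP+\big[b(x,P+v)-b\big]Dv .$$
It is bounded by $C(|v|^2+|v||Dv|)$. ∎

Both iterations below start from $U_0$, the result of one step of an explicit Runge–Kutta method of order $k$ applied to (2). This family has order $k$, so that $E(U_0)=O(h^{k+1})$.

## 2. Poisson integrators at doubly logarithmic cost

### 2.1. Finitely differentiable data

Arithmetic operations are performed exactly on real numbers, and include the integer part.

**Theorem 2.1.** *Let $k\ge1$ and $m\ge k+20$. Let $H$ and a groupoid chart be of class $C^m$, and let $K\subset M$ be compact. There are $h_0,C>0$ and a Hamiltonian Poisson integrator $(\phi_h)_{|h|\le h_0}$ of order $k$ for $H$, defined near $K$ and of class $C^{m-9}$ in $(x,h)$, with the following property.*

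*For all $x\in K$, $|h|\le h_0$ and $\tau<e^{-e}$, the point $\phi_h(x)$ can be computed within $\tau$ using at most $C\log\log(1/\tau)$ evaluations of the $2$-jets of $\theta,\beta,H$, and as many arithmetic operations.*

*The constants and the $C^{m-9}$ norm of $\phi$ are uniform over data defined on a fixed domain, with bounded $C^m$ norms and bounded $\Omega^{-1}$.*

*Proof.* The construction is local and uses fixed grids. We may therefore assume that $K$ is a cube, interior to a larger closed cube $Q_0\subset M$. Put $s=m-2$ and $\rho=s+1$. Write $h=h_0t$ with $t\in[-1,1]$ and $h_0\le1$. Norms are taken in the variables $(x,t)$, so the constants in the estimates do not depend on $h_0$.

*Step 1: smoothing.* Choose a $C^{s+1}$ function $\chi$ on $\mathbb R^n$, supported in $[-1,1]^n$ and polynomial on each unit cube of the lattice, with $\sum_{z\in\mathbb Z^n}\chi(\cdot-z)=1$. Let $I_zf$ be the polynomial in $x$, of degree at most $s$ in each variable, that interpolates $f$ on $\varepsilon z+\varepsilon\{0,\dots,s\}^n$. Put
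$$\mathcal S_\varepsilon f(x)=\sum_z\chi(x/\varepsilon-z)\,I_zf(x).$$
The germ of $\mathcal S_\varepsilon f$ at $x$ depends only on the values of $f$ at the nodes of $\varepsilon\mathbb Z^n$ within sup-distance $\rho\varepsilon$ of $x$. Its derivatives of order $i\le s+1$ are bounded by $C\varepsilon^{-i}$ times the largest of these values.

The operator $\mathcal S_\varepsilon$ commutes with $\partial_t$ and reproduces polynomials of degree at most $s$. Subtracting Taylor polynomials in $x$, we obtain
$$\begin{aligned}
\|\mathcal S_\varepsilon f\|_0+\varepsilon\|D\mathcal S_\varepsilon f\|_0&\le C\|f\|_0,\\
\|\mathcal S_\varepsilon f\|_s+\varepsilon\|D\mathcal S_\varepsilon f\|_s&\le C\|f\|_s,\\
\|f-\mathcal S_\varepsilon f\|_0+\|D(f-\mathcal S_\varepsilon f)\|_0&\le C\varepsilon^{s-1}\|f\|_s.
\end{aligned}\tag{4}$$
The norms on the left are taken on a cube shrunk by $\rho\varepsilon$.

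*Step 2: iteration.* Let $\varepsilon_j=2^{-l_j}$, where $l_0$ is a large integer and $l_{j+1}=\lceil 3l_j/2\rceil$. The grids are nested, and $\frac12\varepsilon_j^{3/2}\le\varepsilon_{j+1}\le\varepsilon_j^{3/2}$. Let $Q_{j+1}$ be $Q_j$ shrunk by $\rho\varepsilon_j$. If $\varepsilon_0$ is small, all these cubes contain a fixed neighbourhood of $K$. On $Q_{j+1}$ define
$$U_{j+1}=U_j+V_j,\qquad V_j=\mathcal S_{\varepsilon_j}W(U_j).$$
Put $e_j=\|E(U_j)\|_0$ and $\Gamma_j=1+\|U_j\|_s+\|DU_j\|_s$, with norms on $Q_j$. We claim that $U_j$ is small and that
$$e_j\le\varepsilon_j^{s/2},\qquad \Gamma_j\le\varepsilon_j^{-3}.\tag{5}$$

Since $Y$ is of class $C^{s+1}$, we have $\Gamma_0\le C$. Moreover $e_0$, $P_0$ and $DP_0$ are $O(h_0)$. So the claim holds for $j=0$ if we choose first $\varepsilon_0$ and then $h_0$ small.

Assume the claim up to $j$. The correction $W(U_j)$ is a $C^{s}$ function of the bounded quantities $(x,P_j,DP_j,DS_j)$. Hence $\|W(U_j)\|_0\le Ce_j$ and $\|W(U_j)\|_s\le C\Gamma_j$. By (4),
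$$\sum_{i\le j}\big(\|V_i\|_0+\|DV_i\|_0\big)\le C\sum_i\varepsilon_i^{s/2-1}\le\delta_0/2,$$
so $U_{j+1}$ is small. Lemma 1.5 and (4) now give
$$e_{j+1}\le C\big(\varepsilon_j^{-1}e_j^2+\varepsilon_j^{s-1}\Gamma_j\big)\le 2C\varepsilon_j^{s-4},\qquad \Gamma_{j+1}\le C\varepsilon_j^{-1}\Gamma_j\le C\varepsilon_j^{-4}.$$
As $s-4>3s/4$ and $4<9/2$, these bounds imply (5) for $j+1$ when $\varepsilon_0$ is small.

*Step 3: the limit.* We have $\|V_j\|_0\le C\varepsilon_j^{s/2}$ and $\|V_j\|_s\le C\varepsilon_j^{-3}$. Interpolation gives $\|V_j\|_{s-7}\le C\varepsilon_j^{1/2}$. Thus $U_j$ converges in $C^{m-9}$ to a family $U_\infty$ with $E(U_\infty)=0$.

If $U_j$ has order $k$, then $E(U_j)$, $W(U_j)$ and $V_j$ are $O(h^{k+1})$, so $U_{j+1}$ has order $k$. Hence $U_\infty$ has order $k$. By Lemma 1.4, $\phi_h=\beta\circ\bar P_\infty$ is the required integrator.

*Step 4: the cost.* We have $|P_\infty-P_J|\le C\varepsilon_J^{s/2}$ and $\varepsilon_J\le2^{-(3/2)^J}$. It therefore suffices to compute $P_J(x)$ for some $J=O(\log\log(1/\tau))$.

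Let $\mathcal N_j$ be the set of nodes of $\varepsilon_j\mathbb Z^n$ within sup-distance $2\rho\varepsilon_j$ of $x$. It has at most $(4\rho+1)^n$ elements. For $i<j$, the germ of $V_i$ at $x$ or at a point of $\mathcal N_j$ involves only nodes within $2\rho\varepsilon_j+\rho\varepsilon_i\le2\rho\varepsilon_i$ of $x$. These nodes belong to $\mathcal N_i$.

We can thus compute $W(U_j)$ on $\mathcal N_j$ for $j=0,\dots,J-1$ in turn. Each node requires the $1$-jet of $U_0$ and one $1$-jet of $\theta$, which is a bounded number of evaluations.

Since the grids are nested, $V_0+\dots+V_{j-1}$ is a polynomial of bounded degree on each cell of the grid $\varepsilon_{j-1}\mathbb Z^n$. We store these polynomials on the boundedly many cells that come within $2\rho\varepsilon_j$ of $x$. Passing to the next level then takes a bounded number of operations. ∎

### 2.2. Analytic data and backward analysis

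For analytic data no smoothing is needed. Put
$$U_{j+1}=U_j+W(U_j),\qquad \phi_{j,h}=\beta\circ\bar P_j .$$
By (3), the $(j-i-1)$-jet of $U_{i+1}$ at $x$ is determined by the $(j-i)$-jets of $U_i$ at $x$ and of $\theta$ at $\bar P_i(x)$. So $\phi_{j,h}(x)$ is an explicit function of the $(j+1)$-jets of the data at $j+O(1)$ points.

**Theorem 2.2.** *Let $H$ and the groupoid chart be real analytic, and let $K\subset M$ be compact. There are $c,C>0$ such that the following holds for small $h>0$.*

1. *The maps $\phi_{j,h}$ converge to an analytic Hamiltonian Poisson integrator $\phi_h$ of order $k$. On a complex neighbourhood of $K$,*
$$|\phi_{j,h}-\phi_h|\le(Ch^{k+1})^{2^j}.$$
2. *Take $j=\lceil\log_2(1/h)\rceil$. Along any orbit $(x_i)$ of $\phi_{j,h}$ that stays in $K$,*
$$|H(x_i)-H(x_0)|\le Ch^k\qquad\text{for } i\le e^{c/h}.$$
*Over the same time, every $C^1$ Casimir function varies by $O(e^{-c/h})$.*

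*Proof.* (1) Let $K^r$ be the complex $r$-neighbourhood of $K$, for a small $r$, and allow $h$ to be complex. Let $e_j$ be the supremum of $|E(U_j)|$ on $K^{r(1+2^{-j})}$. On the next neighbourhood, Cauchy's inequality gives $|DW(U_j)|\le C2^je_j$. Lemma 1.5 then gives $e_{j+1}\le C_12^je_j^2$.

The numbers $y_j=C_12^{j+1}e_j$ thus satisfy $y_{j+1}\le y_j^2$, and $y_0=O(|h|^{k+1})$. For small $h$, all the $U_j$ are small, and they converge to a holomorphic limit with $|U_j-U_\infty|\le Cy_0^{2^j}$. Lemma 1.4 applies to $U_\infty$.

(2) We adapt the exponential estimates of [BG] and [HLW, Chapter IX] to the Hamiltonian Magnus formula of [Co], using finite differences as in [GV].

Let $H_t$ be the Hamiltonian of $\phi_t$, and let $T_hf=f\circ\phi_h$, so that $\partial_hT_h=T_hX_{H_h}$. Define a formal series $F=O(h)$ by
$$\partial_hF=\frac{X_F}{1-e^{-X_F}}\,H_h .$$
The formula for the derivative of an exponential, with $[X_F,X_G]=X_{X_FG}$, gives $e^{-X_F}\partial_he^{X_F}=X_{H_h}$. Hence $e^{X_F}=T_h$ as formal series. It follows that $T_hF=F$ and
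$$\partial_hF=g(T_h-1)H_h,\qquad g(z)=\frac{(1+z)\log(1+z)}z=\sum_ig_iz^i,\qquad g_0=1,\quad|g_i|\le1 .$$
For an integer $\nu\ge1$, put
$$\tilde H=\frac1h\int_0^h\sum_{i<\nu}g_i(T_t-1)^iH_t\,dt .$$
This function agrees with $F/h$ up to $O(h^\nu)$. Therefore $(T_h-1)\tilde H$ vanishes to order $\nu+1$ at $h=0$.

Decrease $r$ so that, on $K^r$, the quantities $H_t-H$ and $(T_t-1)H_t$ are $O(|t|^k)$ and $\phi_t-\mathrm{id}$ is $O(|t|)$. By Cauchy's inequality there is $c_1>0$ with the following property: for $|t|\le c_1/\nu$, the operator $T_t-1$ has norm at most $1/2$ when the radius of the neighbourhood is decreased by $r/(4\nu)$.

Consequently $|\tilde H-H|\le C|h|^k$ on $K^{3r/4}$ for $|h|\le c_1/\nu$, with $C$ independent of $\nu$. The Schwarz lemma in $h$ gives
$$|(T_h-1)\tilde H|\le C(\nu|h|/c_1)^{\nu+1}\quad\text{on }K .$$
Take $\nu=\lfloor c_1/(eh)\rfloor$, so that the right side is at most $Ce^{-\nu}$.

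By (1), $|\phi_{j,h}-\phi_h|\le e^{-1/h}$, and $\tilde H$ has bounded gradient. Each step therefore changes $\tilde H$ by $O(e^{-2c/h})$ for a suitable $c\in(0,1/2)$. It changes a Casimir function by $O(e^{-1/h})$. Summing over the steps finishes the proof. ∎

**Remark 2.3.** With truncated power series arithmetic in fixed dimension, a step in part (2) costs a power of $\log(1/h)$. An expansion whose geometric error has order linear in its length needs a length of about $1/(h\log(1/h))$ to make that error as small as $e^{-c/h}$.

## 3. The cost of preserving the geometry

An *algorithm with $N$ evaluations* receives a point $x$. It visits at most $N$ points, one after another, learns the whole germ of the data at each of them, and returns a point. Its choices and its output are arbitrary functions of $x$ and of the answers received. In particular, they need not be continuous.

In Sections 3.1 and 3.2, $n$ is even and $\omega_0=d\vartheta_0$ is the standard form. We fix $m\ge1$ and $\Lambda>0$. We also fix $\delta_1>0$ such that the forms $\omega_0+d\eta$ with $\|\eta\|_1\le2\delta_1$ are uniformly non-degenerate.

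### 3.1. Darboux coordinates cannot be found on a single scale

Let $B$ be an open ball of radius $\varepsilon$. Call a smooth one-form $\zeta$ *admissible* if it has compact support in $B$ and $\|\zeta\|_m\le\varepsilon/2$.

**Proposition 3.1.** *There are $L\ge1$ and $\varepsilon_*>0$ such that the following is impossible for $\varepsilon\le\varepsilon_*$ and $\sigma=\varepsilon^L$. There is a one-form $\eta$ with $\|\eta\|_1\le\delta_1$ and, for each admissible $\zeta$, a map $\psi_\zeta:B\to\mathbb R^n$, such that:*

- (a) *$|D\psi_\zeta|,|D^2\psi_\zeta|\le\Lambda$;*
- (b) *$|\psi_\zeta^*\omega_0-\omega_0-d\eta-d\zeta|\le\sigma$;*
- (c) *if $x\in\frac12B$ and $\zeta=\zeta'$ on $B(x,\sigma)$, then $|\psi_\zeta(x)-\psi_{\zeta'}(x)|\le\sigma$.*

*Proof.* Otherwise such families exist along a sequence with $\varepsilon\to0$ and $L\to\infty$. We centre $B$ at $0$.

Let $\chi$ be a smooth cut-off function, compactly supported in the unit ball and equal to $1$ on the ball of radius $3/4$. For a polynomial one-form $q$ of degree at most $m+1$, put
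$$\zeta_q(y)=\varepsilon^{m+2}\chi(y/\varepsilon)\,q(y),\qquad \psi_q=\psi_{\zeta_q},\qquad J_q(x)=D\psi_q(x).$$
For $q$ in a bounded set and $\varepsilon$ small, $\|\zeta_q\|_m\le\varepsilon/4$.

Call a quantity *negligible* if it is $O(\varepsilon^l)$ along the sequence for every $l$, and write $\approx$ for equality up to a negligible error. All such statements are meant uniformly for polynomials in any fixed bounded set and for $|x|\le c\varepsilon$, with any fixed $c<1/2$.

The number $\sigma$ is negligible, and so is any positive power of a negligible quantity. By (a) and difference quotients, if $\psi_q\approx\psi_{q'}$ along a line through $x$, then their derivatives at $x$ along this line agree up to a negligible error.

For $-1\le r\le m$, consider the statement

$(*_r)$: *if $q$ and $q'$ have the same $r$-jet at $x$, then $\psi_q(x)\approx\psi_{q'}(x)$.*

For $r=-1$ there is no condition on $q$ and $q'$. We prove $(*_r)$ by descending induction.

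*Step 0. Statement $(*_m)$ holds. Moreover, $q\approx q'$ implies $\psi_q(x)\approx\psi_{q'}(x)$.*

Take $\lambda=2\sigma$ in the first case and $\lambda=\max(2\sigma,|q-q'|^{1/m})$ in the second. Put
$$\zeta=\zeta_q+\varepsilon^{m+2}\chi\big((y-x)/\lambda\big)(q'-q).$$
In both cases the last term has $C^m$ norm $O(\varepsilon^{m+2})$, so $\zeta$ is admissible. It equals $\zeta_{q'}$ on $B(x,\sigma)$. It equals $\zeta_q$ on $B(x',\sigma)$ when $|x'-x|=2\lambda$. As $\lambda$ is negligible, (a) and (c) give
$$\psi_{q'}(x)\approx\psi_\zeta(x)\approx\psi_\zeta(x')\approx\psi_q(x')\approx\psi_q(x).$$

Now assume $(*_r)$, with $0\le r\le m$. Let $\mathcal H$ be the space of polynomial one-forms homogeneous of degree $r+1$; for $r=0$, keep only the closed ones. For $u\in\mathcal H$ write $u_x(y)=u(y-x)$. Note that $u_x$ has zero $r$-jet at $x$, and that $du_x(x)=0$.

*Step 1. For $u\in\mathcal H$ we have $J_{q+u_x}(x)\approx J_q(x)$.*

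We omit $x$ from the notation. Adding elements of $\mathcal H$ to $q$ does not change the non-degenerate bilinear form
$$\omega=(\omega_0+d\eta+\varepsilon^{m+2}dq)(x).$$
By (b), $J_q^*\omega_0\approx\omega$. Together with (a), this shows that $J_q^{-1}$ is bounded.

Call $u=\ell(y)^{r+1}v$ a *wave of direction $\ell$*. Here $\ell$ is a unit covector and $v$ is a constant one-form, proportional to $\ell$ if $r=0$. Waves span $\mathcal H$, so it suffices to treat a wave $u$.

Its $r$-jet vanishes along the hyperplane $\ell(y-x)=0$. By $(*_r)$, we have $\psi_{q+u}\approx\psi_q$ on this hyperplane. Hence $J_q^{-1}J_{q+u}\approx1+w\otimes\ell$ for a bounded vector $w$.

This matrix preserves $\omega$ up to a negligible error, and
$$(1+w\otimes\ell)^*\omega=\omega+\ell\wedge\iota_w\omega.$$
So $w$ is, up to a negligible error, a multiple of the vector $\ell^\sharp$ defined by $\iota_{\ell^\sharp}\omega=\ell$. We have shown that
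$$J_{q+u}\approx J_q\big(1+\mu(q,u)R_\ell\big),\qquad R_\ell=\ell^\sharp\otimes\ell,\tag{6}$$
for some bounded number $\mu(q,u)$.

Waves can be added in any order, whereas the transvections in (6) do not commute. To exploit this, let $u'$ be a wave whose direction $\ell'$ satisfies $|\ell(\ell'^\sharp)|\ge c_0$, where $c_0>0$ is small and fixed. Computing $J_{q+u+u'}$ in two ways gives
$$\big(1+\mu(q,u)R_\ell\big)\big(1+\mu(q+u,u')R_{\ell'}\big)\approx\big(1+\mu(q,u')R_{\ell'}\big)\big(1+\mu(q+u',u)R_\ell\big).$$
The four matrices $R_\ell$, $R_{\ell'}$, $R_\ell R_{\ell'}$ and $R_{\ell'}R_\ell$ are uniformly linearly independent. Comparing their coefficients, we find
$$\mu(q+u',u)\approx\mu(q,u),\qquad \mu(q,u)\,\mu(q,u')\approx0.\tag{7}$$

The allowed directions $\ell'$ contain a spherical cap of fixed radius. The $(r+1)$-th powers of the covectors in a cap span all homogeneous polynomials of degree $r+1$. So $u$ itself is a sum $u_1+\dots+u_p$ of boundedly many bounded waves with allowed directions $\ell_i$.

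Put $q_i=q+u_1+\dots+u_i$, $\mu_i=\mu(q_{i-1},u_i)$ and $\mu=\mu(q,u)$. By (7) and induction on $i$, we have $\mu(q_i,u)\approx\mu$ and $\mu\mu_i\approx0$. By (6),
$$1+\mu R_\ell\approx(1+\mu_1R_{\ell_1})\cdots(1+\mu_pR_{\ell_p}).$$
Subtract $1$ and multiply by $\mu$. Every term on the right then contains a factor $\mu\mu_i$. Thus $\mu^2\approx0$, so $\mu\approx0$, as claimed.

*Step 2. Statement $(*_{r-1})$ holds.*

Let $u\in\mathcal H$. Let $\gamma\ge\sigma$ be a negligible bound for the errors in $(*_r)$ and in Step 1, valid on a sufficiently large bounded set of polynomials. Put
$$\lambda=1/\lceil\gamma^{-1/2}\rceil,\qquad z=x+\lambda e_1,\qquad q'=q+u_x-u_z .$$
The forms $q'$ and $q+u_x$ differ by $u_z$. So the $1$-jets of $\psi_{q'}$ and $\psi_{q+u_x}$ at $z$ differ by $O(\gamma)$. By (a), their values at $x$ differ by $O(\gamma+\lambda^2)=O(\gamma)$. Using $(*_r)$ at $x$, we get
$$|\psi_{q+u_x-u_z}(x)-\psi_q(x)|\le C\gamma .$$

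Apply this inequality $1/\lambda$ times. The intermediate polynomials stay in a fixed bounded set, because $u_x-u_z=O(\lambda)$. The total error is $O(\gamma^{1/2})$, and the last polynomial is $q+(\partial_1u)_x+O(\lambda)$. By Step 0,
$$\psi_{q+(\partial_1u)_x}(x)\approx\psi_q(x).$$
Every homogeneous one-form of degree $r$ is equal to $\partial_1u$ for some $u\in\mathcal H$, including when $r=0$. Combined with $(*_r)$, this proves $(*_{r-1})$.

*End of the proof.* By $(*_{-1})$, $\psi_q\approx\psi_0$ near the origin for every $q$. Hence $J_q(0)\approx J_0(0)$. By (b), $\varepsilon^{m+2}dq(0)$ is negligible. This is false for $q=y_1\,dy_2$. ∎

### 3.2. One evaluation on each scale

**Theorem 3.2.** *Fix $\delta>0$ and an open ball $\Delta$. Consider the potentials $\vartheta=\vartheta_0+\eta$, where $\eta$ is smooth, compactly supported in $\Delta$, and $\|\eta\|_m\le\delta$. Suppose that an algorithm with $N$ evaluations of $\vartheta$ returns, for all such $\eta$ and all $x\in\Delta$, a point within $\tau$ of $\phi_\eta(x)$, where $\phi_\eta:\Delta\to\mathbb R^n$ satisfies*
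$$\phi_\eta^*\omega_0=d\vartheta,\qquad |D\phi_\eta|,\ |D^2\phi_\eta|\le\Lambda .$$
*Then $N\ge c\log\log(1/\tau)-C$, where $c,C>0$ depend only on $n,m,\delta,\Lambda,\Delta$.*

*Proof.* Take $L$ from Proposition 3.1. Let $\varepsilon_0\le\min(\delta,\delta_1,\varepsilon_*)$ be small, and put $\varepsilon_{i+1}=\varepsilon_i^{L+1}$.

A *position of rank $i$* consists of an open ball $B_i\subset\Delta$ of radius $\varepsilon_i$ and a form $\eta_i$. We require that, for every smooth $\zeta$ compactly supported in $B_i$ with $\|\zeta\|_m\le\varepsilon_i$:

- (i) $\eta_i+\zeta$ is compactly supported in $\Delta$, and $\|\eta_i+\zeta\|_m\le\varepsilon_0$;
- (ii) for every $x\in B_i$, the run of the algorithm on $(\eta_i+\zeta,x)$ visits at least $i$ distinct points outside $B_i$.

A position of rank $0$ exists, with $\eta_0=0$. We claim that if a position of rank $i$ exists and $\varepsilon':=\varepsilon_{i+1}\ge\tau$, then a position of rank $i+1$ exists. This implies $N\ge i$ whenever $\varepsilon_0^{(L+1)^i}\ge\tau$, which is the theorem.

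Suppose the claim fails. For the points $z$ of the lattice $3\varepsilon'\mathbb Z^n$ lying in $\frac34B_i$, the balls $B_z=B(z,\varepsilon')$ are disjoint and contained in $B_i$. Let $\zeta$ be admissible for $B_i$.

The pair $(B_z,\eta_i+\zeta)$ satisfies (i) at rank $i+1$, so it must violate (ii). There are thus a point $x_z\in B_z$ and a form $\xi_z$, compactly supported in $B_z$ with $\|\xi_z\|_m\le\varepsilon'$, such that the run on $(\eta_i+\zeta+\xi_z,x_z)$ visits at most $i$ points outside $B_z$. By (ii) at rank $i$, all these points lie outside $B_i$.

This run therefore never visits $B_i\setminus B_z$. It is unaffected by any change of the input that is compactly supported in $B_i$ and vanishes on $B_z$. In particular, we can choose $(x_z,\xi_z)$ as a function of $\zeta|_{B_z}$ alone. Define
$$\zeta^\sharp=\zeta+\sum_z\xi_z,\qquad \psi_\zeta=\phi_{\eta_i+\zeta^\sharp}.$$
The supports of the $\xi_z$ are disjoint, so $\|\zeta^\sharp-\zeta\|_m\le\varepsilon'$. The run on $(\eta_i+\zeta^\sharp,x_z)$ is the run considered above, and its output depends only on $\zeta|_{B_z}$. Hence $\zeta|_{B_z}$ determines $\psi_\zeta(x_z)$ up to $2\tau\le2\varepsilon'$.

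Every point of $\frac12B_i$ is within $2\sqrt n\,\varepsilon'$ of some $z$. So the family $\psi_\zeta$ satisfies (a), (b) and (c) with $\sigma=C_1\varepsilon'$, where $C_1=C_1(n,\Lambda)$. It then also satisfies them with any larger $\sigma$. If $C_1\varepsilon_0\le1$, we may take $\sigma=\varepsilon_i^L$. This contradicts Proposition 3.1. ∎

### 3.3. Poisson structures without their groupoid

Let $n\ge3$. Consider the Poisson structures of rank two
$$\pi_f=\partial_3\wedge\big(\partial_1+f(x_1)\partial_2\big),$$
with the Hamiltonian $H=x_3$. Then $X_H=\partial_1+f\partial_2$, and $x_2-\int^{x_1}f$ is a Casimir function.

**Proposition 3.3.** *Let $0<h\le1$. Suppose that, for every smooth $f$ with $\|f\|_m\le\delta$, an algorithm with $N$ evaluations of $\pi_f$ computes within $\tau$ a $C^1$ Poisson map $\phi_f$ on the unit ball, and that $|\phi_f(x)-x-hX_H(x)|\le h/10$. Then*
$$(N+1)^m\ge c\,\delta h^{m+1}/\tau ,$$
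*where $c>0$ depends only on $m$.*

*Proof.* Run the algorithm with $f=0$ at the points $0$ and $x'=\frac h2e_1$. These two runs visit at most $2N$ points.

Cut the interval $[1.2h,1.3h]$ into $4N+2$ equal open subintervals. At least half of them contain no first coordinate of a visited point. Place a non-negative bump in each of those, with height of order $\delta\,(h/(N+1))^m$. This gives a function $f$ with
$$\|f\|_m\le\delta,\qquad \int f\ge c\,\delta h^{m+1}(N+1)^{-m}.$$
The two runs, and their outputs, are the same for $f$ as for $0$.

For both structures, the segment $[0,x']$ lies in a leaf. A Poisson map of a structure of constant rank sends the leaf distribution into itself. So the images of $0$ and $x'$ lie in one leaf.

The first coordinates of these images are at most $1.1h$ and at least $1.4h$ respectively. Their second coordinates therefore differ by $0$ for $\phi_0$, and by $\int f$ for $\phi_f$. As the outputs are the same, $\int f\le4\tau$. ∎

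In the symplectic case, knowing $\vartheta$ amounts to knowing a vector field $Z$ with $\mathcal L_Z\pi=-\pi$. The same information does not help here, since all the $\pi_f$ share the field $Z=x_3\partial_3$.

### 3.4. Main result and numerical consequences

Fix a Hamiltonian $H$, a timestep $h$ and a bound $\Lambda$. For a class $\mathcal C$ of Poisson structures on $\mathbb R^n$, let $N_{\mathcal C}(\tau)$ be the least $N$ for which some algorithm with $N$ evaluations does the following. For every structure in $\mathcal C$, its output on the unit ball is uniformly within $\tau$ of a Poisson map $\phi$ such that
$$|D\phi|,\ |D^2\phi|\le\Lambda,\qquad |\phi(x)-x-hX_H(x)|\le h/10 .$$
The map $\phi$ only has to be a rough approximation of the flow. What we measure is the cost of preserving the geometry.

**Theorem 3.4.** *Let $m\ge21$. Fix $\delta>0$ and $h>0$ small enough, and $\Lambda$ large enough. Then the following estimates hold as $\tau\to0$.*

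1. *Let $n\ge2$ be even, and let $H$ be a linear function with $X_H=\partial_1$ for $\omega_0$. Let $\mathcal C$ consist of the symplectic forms $d\vartheta$, where $\vartheta$ is smooth and $\|\vartheta-\vartheta_0\|_m\le\delta$. For algorithms evaluating $\vartheta$,*
$$N_{\mathcal C}(\tau)\asymp\log\log(1/\tau).$$
2. *Let $n\ge3$ and $H=x_3$. Let $\mathcal C$ consist of the smooth Poisson tensors with $\|\pi-\partial_3\wedge\partial_1\|_m\le\delta$. For algorithms evaluating $\pi$,*
$$N_{\mathcal C}(\tau)\asymp\tau^{-1/m}.$$

*Proof.* (1) The upper bound is Theorem 2.1 with $k=1$, applied to Example 1.2.

For the lower bound, let $\Delta$ be the ball of radius $h/4$ around $0$, and restrict to perturbations of $\vartheta_0$ supported in $\Delta$. Since $X_H$ is close to $\partial_1$, the set $\phi(\Delta)$ is disjoint from $\Delta$. The symplectic form is therefore $\omega_0$ on $\phi(\Delta)$. So $\phi$ is Poisson on $\Delta$ exactly when $\phi^*\omega_0=d\vartheta$ there, and Theorem 3.2 applies.

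(2) The lower bound is Proposition 3.3. For the upper bound, take for $\phi$ the exact flow. The Taylor method of order $m$ computes it within $\tau$ in $O(\tau^{-1/m})$ substeps. ∎

Part (1) shows that an arbitrary non-canonical form costs the same, up to a constant factor, as the Newton solution of the implicit midpoint rule in canonical coordinates. Part (2) shows that, from the tensor alone, preserving the geometry is in the worst case as expensive as solving the equation of motion to the same accuracy. By Theorem 2.1, a groupoid chart removes this obstacle for every Poisson structure.

## Conclusion

A bi-realisation combines two pieces of information of very different value. Darboux coordinates on the groupoid can be replaced by an iteration of doubly logarithmic length, and this length is optimal. The groupoid itself has no cheap substitute: without it, the worst-case cost is a power of the tolerance.

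The lower bounds concern deterministic algorithms and classes of finite smoothness; we do not claim that Theorem 2.2 is optimal for analytic data. The constants in Theorem 2.1 are large and grow exponentially with the dimension. For computations, the natural candidate is the unsmoothed iteration (3). Starting from a method of order four, three stages already reduce its geometric error to $O(h^{40})$. We have not tested it numerically.
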